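\documentclass[10pt]{amsart}
\usepackage[hmargin=3.3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ql}{\mathbf Q_\ell}
\newcommand{\V}{\mathbb V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Exp}{\mathbf{Exp}}
\newcommand{\Log}{\mathbf{Log}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PConf}{\mathrm{PConf}}
\DeclareMathOperator{\Res}{Res}
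\DeclareMathOperator{\Spec}{Spec}

\title[Square polynomials and stable homology]{Square polynomials, Artin vanishing, and the stable homology of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergstr\"om, Diaconu, Petersen and Westerland determined the stable homology of the braid groups with coefficients in Schur functors of the integral reduced Burau representation. They showed that it is pure Tate, and they derived the moments of quadratic $L$-functions from uniform homological stability. We give short proofs of these three theorems. In a stable range, the homology is the compactly supported cohomology of a space of pairs of coprime polynomials, one squarefree and the other a square. Squares form a complete intersection, so purity follows from Artin vanishing. The Betti numbers can then be read off from an Euler product.
\end{abstract}

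\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of results}

\begin{para}
Fix an odd prime power $q$ and an integer $r\geq 1$. For odd $n$, consider the moment
\[ M_r(n)=q^{-n}\sum_d L(\tfrac12,\chi_d)^r. \]
Here $d$ runs over the monic squarefree polynomials of degree $n$ in $\F_q[x]$, and $L(s,\chi_d)$ is the $L$-function of the curve $y^2=d(x)$. The recipe of Conrey--Farmer--Keating--Rubinstein--Snaith \cite{CFKRS,AK} predicts that $M_r(n)=Q_r(n)+o(1)$ for an explicit polynomial $Q_r$. When $q$ is large compared to $r$ this is now a theorem. It rests on a computation of stable homology by Bergstr\"om--Diaconu--Petersen--Westerland \cite{BDPW}, and on a stable range due to Miller--Patzt--Petersen--Randal-Williams \cite{MPPRW}. Our purpose is to give simpler proofs of the three main theorems of \cite{BDPW}.
\end{para}

\begin{para}
Write $P_n\cong\A^n$ for the scheme of monic polynomials of degree $n$, and $U_n\subset P_n$ for the squarefree locus. Then $U_n(\C)$ is a classifying space for the braid group $\beta_n$. Let $C_d$ be the affine curve $y^2=d(x)$. The groups $H^1_c(C_d,\Q)$ form a local system on $U_n(\C)$, whose monodromy $V=V_n$ is the reduced Burau representation at $-1$.

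Adding a strand induces maps $H_i(\beta_n,V^{\otimes k})\to H_i(\beta_{n+1},V^{\otimes k})$. For fixed $i$ and $k$ these are isomorphisms once $n$ is large, by Randal-Williams--Wahl \cite[Theorem D]{RWW}. We use this only to give meaning to the stable homology $H_i(\beta_\infty,V^{\otimes k})$ and to its summands $H_i(\beta_\infty,S^\lambda(V))$, where $S^\lambda$ is a Schur functor. The main theorem is the following.
\end{para}

\begin{thm}[\cite{BDPW}]\label{thmA}
One has
\[ \sum_{i,\lambda}\dim H_i(\beta_\infty,S^\lambda(V))\,(-z)^i s_{\lambda'}
=\Exp\Big(z^{-1}\Log\Big(z+\sum_{j\geq0}z^jh_{2j}\Big)-1\Big). \]
\end{thm}

\begin{para}\label{pleth}
In this formula $s_\lambda$ and $h_j$ are the Schur functions and the complete symmetric functions in variables $t_1,t_2,\dots$, and $\lambda'$ is the conjugate of $\lambda$. For a power series $f$ without constant term, let $\psi_ef$ be the result of raising every variable, including $z$, to the $e$th power. With $\mu$ the M\"obius function, the plethystic operations are
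\[ \Exp(f)=\exp\sum_{e\geq1}\frac{\psi_ef}{e},\qquad \Log(1+f)=\sum_{e\geq1}\frac{\mu(e)}{e}\log(1+\psi_ef). \]
They are mutually inverse, and they exchange sums and products.
\end{para}

\begin{para}
Fix a prime $\ell$. The groups $H^1_c(C_d,\Ql)$ form a lisse sheaf $\V$ on $U_n$ over $\Z[1/2\ell]$. For a lisse sheaf $\mathcal F$ we put
\[ H_i(U_n,\mathcal F)=H_c^{2n-i}(U_{n,\overline\Q},\mathcal F)(n). \]
By Poincar\'e duality and Artin's comparison theorem, $H_i(U_n,\V^{\otimes k})$ is $H_i(\beta_n,V^{\otimes k})\otimes\Ql$ equipped with a Galois action. (The moduli spaces of \cite{BDPW} are the quotients of $U_n$ by translations, and have the same homology.)
\end{para}

\begin{thm}[\cite{BDPW}]\label{thmB}
The stable homology $H_i(\beta_\infty,V^{\otimes k})$ is pure Tate of weight $k-2i$. More precisely, for every $n$ in the stable range, $H_i(U_n,\V^{\otimes k})$ vanishes if $k$ is odd and is a direct sum of copies of $\Ql(i-k/2)$ if $k$ is even. The analogous statement holds for the mixed Hodge structure.
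\end{thm}

\begin{defn}
For $n=2g+1$ the representation $V$ is symplectic. Let $V_\lambda\subset V^{\otimes|\lambda|}$ be the irreducible representation of $\Sp(2g)$ of highest weight $\lambda$ given by Weyl's construction; it is zero if $\lambda$ has more than $g$ parts. A nondecreasing function $\theta$ is a \emph{uniform stability bound} if $H_i(\beta_n,V_\lambda)\to H_i(\beta_{n+2},V_\lambda)$ is an isomorphism for all odd $n$, all $i\leq\theta(n)$ and all $\lambda$.
\end{defn}

\begin{thm}[\cite{BDPW}]\label{thmC}
Let $\theta$ be a uniform stability bound. Then
\[ M_r(2g+1)=Q_r(2g+1)+O\big(4^{g(r+1)}q^{-\theta(2g+1)/2}\big), \]
where $Q_r$ is the polynomial of degree $r(r+1)/2$ given in Definition \ref{defQ}. The implied constant is effective and depends only on $r$.
\end{thm}

\begin{para}
The definition in \cite{BDPW} also imposes a condition for even $n$, so a uniform stability bound in their sense is one in ours. By \cite{MPPRW} one may take $\theta(n)=(n-35)/34$, and Theorem \ref{thmC} then gives the predicted asymptotics for $q>4^{34(r+1)}$. We do not reprove the theorem of \cite{MPPRW}, and none of our proofs use it.
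\end{para}

\subsection{Earlier work}

\begin{para}
In \cite{BDPW}, Theorem \ref{thmA} is proved by scanning a space of hyperelliptic surfaces with maps to an Eilenberg--MacLane space. The homology of the resulting double loop space is then computed by Koszul duality. Theorem \ref{thmB} is deduced from a model of the framed little disk operad in logarithmic geometry, together with Koszul duality for Gerstenhaber algebras.

The authors also count points, building on Bergstr\"om \cite{Ber}. They remark that such a count would give Theorem \ref{thmA} if purity were known, but that they see no way of proving purity first. We supply such a way, and it makes all the machinery above unnecessary. Our deduction of Theorem \ref{thmC} follows the plan of \cite[Section 11.3]{BDPW}.
\end{para}

\begin{para}
Several ingredients have appeared elsewhere. The Kummer sheaf of the resultant was used by Sawin \cite{Saw} and, following a suggestion of Ellenberg and Shusterman, by Hoang \cite{Hoa}. Lemma \ref{vanishing} is an easy vanishing statement of the kind that Hoang proves with Fox--Neuwirth cells. The stratification in its proof is familiar from Vakil--Wood \cite{VW}. The case $k=1$ of the homology computation is due to Chen \cite{Che}.

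For the complement of a hyperplane arrangement, purity is due to Lehrer \cite{Leh} and Kim \cite{Kim}, and the composition factors that appear in Proposition \ref{arrangement} were found by Looijenga \cite{Loo}; see also \cite{BG}. Weights of subspace arrangements were studied by Bj\"orner--Ekedahl \cite{BE}. The arrangement $Z$ below appears in \cite{BCES}, and Theorem \ref{purity} is a geometric relative of the Cohen--Macaulay property of the poset of partitions into even blocks \cite{CHR}.
\end{para}

\subsection{Outline of arguments}

\begin{para}
The trace of Frobenius on $\V^{\otimes k}$ at $d$ is, up to sign, the sum over $x_1,\dots,x_k$ of the quadratic character of $d(x_1)\cdots d(x_k)$. An analytic number theorist would sum over $d$ first, and would find cancellation unless $\prod(x-x_j)$ is a square. In Section \ref{sec2} we carry this out in cohomology. The outcome is that the stable homology is the compactly supported cohomology of an explicit variety $T_n$, with constant coefficients.

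The key point is that being a square is exactly $k/2$ conditions on a monic polynomial of even degree $k$. So $T_n$ is a complete intersection, and its constant sheaf is perverse up to a shift. In Section \ref{sec3} we deduce purity from this. In Section \ref{sec4} we count the points of $T_n$ and obtain Theorem \ref{thmA}. Section \ref{sec5} treats the moments.
\end{para}

\subsection{Conventions}
Schemes are over $\Z[1/2\ell]$. Unless another field is indicated, cohomology is taken over $\overline\Q$, or equivalently over $\C$ in the analytic topology. Coefficients are in $\Ql$, and Frobenius means geometric Frobenius. For a locally closed subset $S$ of a scheme, $\Q_S$ denotes the constant sheaf $\Ql$ on $S$ extended by zero.

\section{The locus of squares}\label{sec2}

\begin{para}
In this section we replace the local system $\V^{\otimes k}$ on $U_n$ by constant coefficients on a variety $T_n$.
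\end{para}

\subsection{Kummer sheaves}

\begin{para}
Let $\cK$ be the anti-invariant part of the direct image of $\Ql$ under the squaring map $\A^1\to\A^1$. The invariant part accounts for all of the cohomology of the source, so $H_c^\bullet(\A^1,\cK)=0$. For a regular function $u$ on any scheme, put $\cK(u)=u^*\cK$. Then
\[ \cK(uv)=\cK(u)\otimes\cK(v),\qquad \cK(u^2)=\Q_{\{u\neq0\}}. \]
On $U_n\times\A^k$, with points $(d,x_1,\dots,x_k)$, consider the $\Sigma_k$-equivariant sheaf
\[ \cL=\cK\big(d(x_1)\cdots d(x_k)\big). \]
\end{para}

\begin{lem}\label{kunneth}
For $n\geq1$ there is an isomorphism, equivariant for $\Sigma_k$ and for the Galois group,
\[ H_i(U_n,\V^{\otimes k})\otimes\sgn\cong H_c^{2n+k-i}(U_n\times\A^k,\cL)(n). \]
\end{lem}

\begin{proof}
The invariant part of $H_c^\bullet(C_d)$ under $y\mapsto-y$ is $H_c^\bullet(\A^1)$. Since $C_d$ is an irreducible affine curve, this is exactly $H_c^2(C_d)$. So the anti-invariant part $H^\bullet_c(\A^1,\cK(d))$ is $H^1_c(C_d)$, in degree $1$. By the K\"unneth formula, the direct image of $\cL$ on $U_n$ with compact supports is $\V[-1]^{\otimes k}=(\V^{\otimes k}\otimes\sgn)[-k]$.
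\end{proof}

\subsection{Restriction to the squares}

\begin{para}\label{defZ}
For $\mathbf x=(x_1,\dots,x_k)\in\A^k$ put $m(x)=\prod_j(x-x_j)$. Let $Z\subset\A^k$ be the locus where $m$ is a square, that is, where every value occurs an even number of times among the $x_j$. If $k$ is odd then $Z$ is empty. If $k$ is even then $Z$ is a union of linear subspaces of dimension $k/2$, one for each way of pairing off the coordinates.

Suppose that $k$ is even. Completing the square, we can write uniquely
\[ m=f^2+h,\qquad f\text{ monic of degree }k/2,\qquad \deg h<k/2. \]
The coefficients of $f$ are found one at a time, dividing only by $2$. So the coefficients of $f$ and $h$ are symmetric polynomials in $\mathbf x$. Hence \emph{$Z$ is cut out by $k/2$ equations}, namely the coefficients of $h$.
\end{para}

\begin{para}
Define
\[ T_n=\{(d,\mathbf x)\in U_n\times Z:\ d(x_j)\neq0\text{ for all }j\}. \]
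On $U_n\times Z$ we have $\prod_jd(x_j)=\Res(m,d)=\Res(f,d)^2$, and the resultant $\Res(f,d)$ is $\Sigma_k$-invariant. So the restriction of $\cL$ to $U_n\times Z$ is $\Q_{T_n}$, equivariantly. By Lemma \ref{kunneth}, restriction gives a map
\[ \rho_n\colon H_i(U_n,\V^{\otimes k})\otimes\sgn\longrightarrow H_c^{2n+k-i}(T_n)(n), \]
which is equivariant for $\Sigma_k$ and for the Galois group.
\end{para}

\begin{lem}\label{vanishing}
Fix $\mathbf x\in\C^k\setminus Z$. For every $n\geq0$, let $\cL_{\mathbf x}$ be the sheaf $\cK(\prod_jd(x_j))$ on $P_n$. Then $H_c^a(U_n,\cL_{\mathbf x})=0$ for $a>(3n+k)/2$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n\leq k$ then $(3n+k)/2\geq2n$, and there is nothing to prove.

Let $n>k$. The values of $d$ at the distinct points among the $x_j$ are part of a system of affine coordinates on $P_n$. In these coordinates $\cL_{\mathbf x}$ is an external tensor product. One factor is $\cK$, because some point occurs an odd number of times. Therefore $H_c^\bullet(P_n,\cL_{\mathbf x})=0$, and
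\[ H_c^a(U_n,\cL_{\mathbf x})\cong H_c^{a-1}(P_n\setminus U_n,\cL_{\mathbf x}). \]

Let $Y_j$ be the image of the finite map $P_{n-2j}\times P_j\to P_n$, $(d,b)\mapsto db^2$. The closed sets $Y_1\supset Y_2\supset\cdots$ filter $P_n\setminus U_n$. Every monic polynomial is uniquely $db^2$ with $d$ squarefree. So the map restricts to a proper bijection, and hence a homeomorphism, from $U_{n-2j}\times P_j$ to $Y_j\setminus Y_{j+1}$. It pulls $\cL_{\mathbf x}$ back to $\cL_{\mathbf x}\boxtimes\cL_{\mathbf x}^{\otimes2}$. By induction and the K\"unneth formula, this stratum has no compactly supported cohomology above degree
\[ \frac{3(n-2j)+k}{2}+2j=\frac{3n+k}{2}-j. \]
Since $j\geq1$, the lemma follows.
\end{proof}

\begin{prop}\label{restriction}
The map $\rho_n$ is an isomorphism for $n>2i+3k$.
\end{prop}

\begin{proof}
Project $U_n\times(\A^k\setminus Z)$ to its second factor. By Lemma \ref{vanishing} and the Leray spectral sequence, $H_c^a(U_n\times(\A^k\setminus Z),\cL)=0$ for $a>2k+(3n+k)/2$. If $n>2i+3k$, this applies to all $a\geq2n+k-i$. Now use the long exact sequence of the closed subset $U_n\times Z$.
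\end{proof}

\subsection{Stabilization}

\begin{para}
The next lemma lets us apply $\rho_n$ outside the range of Proposition \ref{restriction}. Because of it, we never need to know in advance that the stabilization maps respect the Galois action.
\end{para}

\begin{lem}\label{kernel}
The kernel of $\rho_n$ maps to zero in the stable homology.
\end{lem}

\begin{proof}
By Proposition \ref{restriction}, it is enough to show that stabilization carries $\ker\rho_n$ into $\ker\rho_{n+1}$.

Let $D\subset\C$ be an open disk, let $D'$ be a disjoint disk, and let $U_n(D)$ be the space of $d\in U_n(\C)$ with all roots in $D$. Stabilization is induced by the open embedding $U_n(D)\times D'\to U_{n+1}(\C)$ which adjoins the root $y\in D'$ to $d$. On coefficients it is extension by zero,
\[ H^1_c\big(D,\cK(d)\big)\cong H^1_c\big(D,\cK((x-y)d)\big)\longrightarrow H^1_c\big(\C,\cK((x-y)d)\big), \]
using a square root of $x-y$ on $D\times D'$. Lemma \ref{kunneth} holds equally with $D$ in place of $\C$. In its terms, stabilization takes a class in $H_c^\bullet(U_n(D)\times D^k,\cL)$, multiplies it by the generator of $H_c^2(D')$, and extends it by zero along
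\[ U_n(D)\times D'\times D^k\longrightarrow U_{n+1}(\C)\times\C^k. \]

A class in $\ker\rho_n$ comes from $H^\bullet_c(U_n(\C)\times(\C^k\setminus Z),\cL)$. Its support is compact, so it comes from $U_n(D)\times(D^k\setminus Z)$ when $D$ is large. Its stabilization then comes from $U_{n+1}(\C)\times(\C^k\setminus Z)$, and therefore lies in $\ker\rho_{n+1}$.
\end{proof}

\section{Computation of the Galois action}\label{sec3}

\begin{para}
We now show that the cohomology of $T_n$ is pure, and we deduce Theorem \ref{thmB}.
\end{para}

\subsection{Complete intersections in the braid arrangement}

\begin{para}
A \emph{diagonal} $\Delta\subseteq\A^M$ is a linear subspace defined by equating some of the coordinates. Removing all smaller diagonals from $\Delta$ leaves a \emph{stratum}. A stratum of dimension $b$ is isomorphic to the ordered configuration space $\PConf_b$ of $\A^1$.

In this subsection we work over $\F_p$, with $p\nmid2\ell$. We use two standard facts about perverse sheaves.
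\begin{enumerate}
\item If $j$ is an affine open immersion, then $j_!$ is exact for the perverse $t$-structure \cite[4.1.3]{BBD}. This is a form of Artin vanishing.
\item Perverse sheaves have finite length, and $\Q_W[\dim W]$ is simple when $W$ is closed, smooth and connected \cite[4.3.1]{BBD}.
\end{enumerate}
\end{para}

\begin{prop}\label{arrangement}
Let $S\subset\A^M$ be a union of strata, of dimension $N$. Suppose that
\[ S=\{u_0\neq0,\ u_1=\dots=u_{M-N}=0\} \]
for some polynomials $u_j$. Then the only eigenvalue of Frobenius on $H_c^{N+w}(S_{\overline\F_p})$ is $p^w$.
\end{prop}

\begin{proof}
We first recall why $\Q_S[N]$ is perverse. It lies in ${}^pD^{\leq0}$ because $\dim S=N$. Let $u$ be a polynomial, and let $j$ and $i$ be the inclusions of $\{u\neq0\}$ and $\{u=0\}$. If $F\in{}^pD^{\geq0}$, then $j_!j^*F\in{}^pD^{\geq0}$ by (1). The triangle $j_!j^*F\to F\to i_*i^*F$ then shows that $i_*i^*F[-1]\in{}^pD^{\geq0}$. Start from $\Ql[M]$, and apply the first statement to $u_0$ and the second to $u_1,\dots,u_{M-N}$. This gives $\Q_S[N]\in{}^pD^{\geq0}$.

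Call a complex \emph{good} if every composition factor of its perverse cohomology is isomorphic to $\Q_\Delta[\dim\Delta]$ for some diagonal $\Delta$, with no Tate twist. If two terms of a distinguished triangle are good, then so is the third. The sheaves $\Q_\Delta$ are good by (2). By induction on dimension, so is the constant sheaf of each stratum, extended by zero. Hence $\Q_S$ is good.

The perverse sheaf $\Q_S[N]$ is therefore an iterated extension of objects $\Q_\Delta[\dim\Delta]$. Since $\Delta$ is an affine space, $H_c^w$ of such an object is $\Ql(-w)$ if $w=\dim\Delta$, and is zero otherwise. The long exact sequences now give the result.
\end{proof}

\subsection{Purity}

\begin{para}\label{arnold}
By Arnold \cite{Arn}, the ring $H^\bullet(\PConf_b)$ is generated by the classes pulled back from $H^1(\mathbf G_m)=\Ql(-1)$ along differences of coordinates. So $H^a(\PConf_b)$ is a sum of copies of $\Ql(-a)$. By duality, $H_c^a(\PConf_b)$ is a sum of copies of $\Ql(b-a)$.

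We also use that, for a scheme of finite type over $\Z[1/2\ell]$, the groups $H_c^\bullet$ over $\overline\Q$ and over $\overline\F_p$ agree for all large $p$, compatibly with Frobenius. This is constructibility and proper base change.
\end{para}

\begin{thm}\label{purity}
Let $k$ be even, let $n\geq0$, and put $N=n+k/2$. Then $H_c^{N+w}(T_n)$ is a direct sum of copies of $\Ql(-w)$.
\end{thm}

\begin{proof}
Order the roots $y_1,\dots,y_n$ of $d$. This gives the $\Sigma_n$-cover
\[ S=\{(\mathbf y,\mathbf x)\in\A^n\times Z:\ y_a\neq y_b\text{ for }a\neq b,\ \ y_a\neq x_j\text{ for all }a,j\} \]
of $T_n$, and it suffices to prove the theorem for $S$. The set $S\subset\A^{n+k}$ is a union of strata and has dimension $N$. By \S\ref{defZ} it is defined by $k/2$ equations and the nonvanishing of one polynomial. So Proposition \ref{arrangement} applies: for large $p$, a Frobenius element at $p$ has only the eigenvalue $p^w$ on $H_c^{N+w}(S)$.

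It remains to exclude extensions. Let $S^\circ\subset S$ be the disjoint union of the $N$-dimensional strata, which is open. Consider the exact sequence
\[ H_c^{N+w}(S^\circ)\longrightarrow H_c^{N+w}(S)\longrightarrow H_c^{N+w}(S\setminus S^\circ). \]
By \S\ref{arnold}, the eigenvalues on the third term have the form $p^{w+N-b}$ with $b<N$. So the second map is zero, and the first is surjective. Its source is a sum of copies of $\Ql(-w)$, again by \S\ref{arnold}.
\end{proof}

\begin{cor}\label{tate}
Let $E\subseteq H_i(U_n,\V^{\otimes k})$ be a Galois subrepresentation that injects into the stable homology. Then $E=0$ if $k$ is odd, and $E$ is a sum of copies of $\Ql(i-k/2)$ if $k$ is even.
\end{cor}

\begin{proof}
By Lemma \ref{kernel}, $\rho_n$ embeds $E$ in $H_c^{2n+k-i}(T_n)(n)$. If $k$ is odd then $T_n$ is empty. Otherwise apply Theorem \ref{purity} with $w=n+k/2-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
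In the stable range we may take for $E$ the whole homology group. For the Hodge-theoretic statement, note that the injection $\rho_n$ and the surjection $H_c^\bullet(S^\circ)\to H_c^\bullet(S)$ are defined with rational coefficients, and are morphisms of mixed Hodge structures \cite{Sai}. Arnold's theorem shows that $H_c^{N+w}(S^\circ)$ is a sum of copies of $\Q(-w)$.
\end{proof}

\section{Point counting}\label{sec4}

\begin{para}
By purity, Betti numbers are determined by point counts. We use this to prove Theorem \ref{thmA}. It suffices to do so in the variables $t=(t_1,\dots,t_r)$, for each $r$.
\end{para}

\subsection{An Euler product}

\begin{para}
Let $i_e(X)=\frac1e\sum_{a\mid e}\mu(e/a)X^a$, so that $i_e(q)$ is the number of monic irreducible polynomials of degree $e$ over $\F_q$. The definitions in \S\ref{pleth} give the standard identity
\begin{equation}\label{product}
\Exp\big(z^{-1}\Log(1+f)\big)=\exp\sum_{a,b\geq1}\frac{z^{-a}\mu(b)}{ab}\log(1+\psi_{ab}f)=\prod_{e\geq1}(1+\psi_ef)^{i_e(1/z)},
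\end{equation}
whenever $f/z$ is a power series without constant term.
\end{para}

\begin{para}
Let $\alpha\in\N^r$ have sum $k$. Write $\Sigma_\alpha\subset\Sigma_k$ for the Young subgroup, and put $\wedge^\alpha V=\bigotimes_j\wedge^{\alpha_j}V$. Define
\[ T_{n,\alpha}=\Big\{(d,m_1,\dots,m_r)\in U_n\times\prod_jP_{\alpha_j}:\ m_1\cdots m_r\text{ is a square and is coprime to }d\Big\}. \]
The map $T_n\to T_{n,\alpha}$ is finite, and its geometric fibers are the $\Sigma_\alpha$-orbits. So $H_c^\bullet(T_{n,\alpha})=H_c^\bullet(T_n)^{\Sigma_\alpha}$. Consider the polynomial
\[ F_{n,\alpha}(z)=\sum_{i\geq0}\dim H_c^{2n+k-i}(T_{n,\alpha})\,(-z)^i. \]
By Proposition \ref{restriction}, its coefficient of $(-z)^i$ is $\dim H_i(\beta_n,\wedge^\alpha V)$ as soon as $n>2i+3k$.
\end{para}

\begin{prop}\label{genfun}
With one more variable $\xi$, we have
\[ \sum_{n,\alpha}F_{n,\alpha}(z)\,\xi^nt^\alpha=\Exp\Big(z^{-1}\Log\Big(z\xi+\sum_{j\geq0}z^jh_{2j}\Big)\Big). \]
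\end{prop}

\begin{proof}
Theorem \ref{purity} and the Grothendieck--Lefschetz trace formula show that
\[ \#T_{n,\alpha}(\F_p)=p^{n+k/2}F_{n,\alpha}(1/p) \]
for all large $p$. We can also count by unique factorization. An irreducible polynomial either divides none of $d,m_1,\dots,m_r$, or divides $d$ exactly once and no $m_j$, or divides $m_1\cdots m_r$ a positive even number of times and does not divide $d$. Hence, for odd $p$,
\[ \sum_{n,\alpha}\#T_{n,\alpha}(\F_p)\,\xi^nt^\alpha=\prod_{e\geq1}\Big(1+\xi^e+\sum_{j\geq1}h_{2j}(t_1^e,\dots,t_r^e)\Big)^{i_e(p)}. \]
Replace $\xi$ by $\xi/p$ and $t$ by $t/\sqrt p$, and compare with \eqref{product}. We see that the coefficients of $\xi^nt^\alpha$ on the two sides of the proposition agree at $z=1/p$ for all large $p$. They are Laurent polynomials in $z$, so they are equal.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thmA}]
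Let $G$ be the series of Proposition \ref{genfun}. Since $\Exp(-\xi)=1-\xi$, we have
\[ (1-\xi)G=\Exp\Big(z^{-1}\Log\Big(z\xi+\sum_{j\geq0}z^jh_{2j}\Big)-\xi\Big). \]
The argument of $\Exp$ lies in $\Q[\xi][[z,t]]$ and is congruent to $h_2$ modulo $z$. So $(1-\xi)G$ lies in the same ring. The coefficient of $\xi^n$ in $G$ is a partial sum of the coefficients of $(1-\xi)G$. As $n\to\infty$, it therefore tends coefficientwise to the value of $(1-\xi)G$ at $\xi=1$. Thus
\[ \sum_{i,\alpha}\dim H_i(\beta_\infty,\wedge^\alpha V)\,(-z)^it^\alpha=\Exp\Big(z^{-1}\Log\Big(z+\sum_{j\geq0}z^jh_{2j}\Big)-1\Big). \]
By the dual Cauchy identity, the multiplicity of $S^\lambda(V)$ in $\wedge^\alpha V$ is the coefficient of $t^\alpha$ in $s_{\lambda'}(t)$. So the left-hand side is the series in Theorem \ref{thmA}.
\end{proof}

\section{Asymptotics for moments}\label{sec5}

\begin{para}
In this section we prove Theorem \ref{thmC}. Throughout, $n=2g+1\geq3$ and $t=(t_1,\dots,t_r)$. Sums over $\lambda$ run over partitions with $\lambda_1\leq r$, and we put $\kappa=r(r+1)/2$.
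\end{para}

\subsection{The main term}

\begin{para}
Littlewood's stable branching rule \cite{KT} says that, in degrees at most $g$ in $t$,
\[ \sum_\lambda[V_\lambda]\,s_{\lambda'}=\Exp(-h_2)\sum_\lambda[S^\lambda(V)]\,s_{\lambda'} \]
in the representation ring of $\Sp(2g)$. Hence $\dim H_i(\beta_n,V_\lambda)$ takes a constant value $b_{i,\lambda}$ for large odd $n$, and this value is zero if $|\lambda|$ is odd. Put
\[ B(z,t)=(1-z)\prod_{j\leq l}(1-zt_jt_l)\cdot\Big(z+\sum_{j\geq0}z^jh_{2j}(t)\Big). \]
The factor in front is $\Exp(-z-zh_2)$, and $B\equiv1\pmod{z^2}$. So Theorem \ref{thmA} and \eqref{product} give
\begin{equation}\label{R}
R(z,t):=\sum_{i,\lambda}b_{i,\lambda}(-z)^is_{\lambda'}(t)=\Exp(z^{-1}\Log B)=\prod_{e\geq1}B(z^e,t^e)^{i_e(1/z)}.
\end{equation}
We write $R_q(t)$ for the product on the right at $z=1/q$. This is an Euler product over the primes of $\F_q[x]$.
\end{para}

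\begin{lem}\label{convergence}
Put $C=3\cdot2^r$. The series $R$ is holomorphic near the closed polydisk $|z|\leq1/C$, $|t_j|\leq1$. For every $q$, the product $R_q$ is holomorphic near the closed polydisk $|t_j|\leq1$.
\end{lem}

\begin{proof}
We have $2\sum_jz^jh_{2j}=\prod_j(1-\sqrt z\,t_j)^{-1}+\prod_j(1+\sqrt z\,t_j)^{-1}$, so $B$ is a polynomial. Let $\delta$ be its degree in $t$, and choose $\sigma>1$ with $\sigma^\delta<2$. For $|z|\leq1/2$ and $|t_j|\leq\sigma$ we have $B(z^e,t^e)-1\ll_r|z|^{2e}\sigma^{\delta e}$ and $|i_e(1/z)|\leq|z|^{-e}$. So a tail of the product \eqref{R} converges uniformly on this region. It remains to see that each individual factor is holomorphic.

For $z=1/q$ the factors are polynomials. On the polydisk $|z|\leq1/C$, $|t_j|\leq1$ we have $|h_{2j}(t)|\leq\kappa^j\leq2^{rj}$, and hence
\[ \Big|z+\sum_{j\geq1}z^jh_{2j}(t)\Big|\leq\tfrac16+\tfrac12<1. \]
So $B$ has no zeros there. Its logarithm is holomorphic near the polydisk and divisible by $z^2$, and therefore each $i_e(1/z)\log B(z^e,t^e)$ is holomorphic there too.
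\end{proof}

\begin{defn}\label{defQ}
Write $R_q(t)=\sum_\lambda\tau_\lambda s_{\lambda'}(t)$, and define
\[ Q_r(n)=\sum_\lambda\tau_\lambda D_\lambda(n),\qquad
D_\lambda(n)=s_{\lambda'}(1,\dots,1)\prod_{1\leq j\leq l\leq r}\frac{n-1+j+l-\lambda'_j-\lambda'_l}{j+l}. \]
\end{defn}

\begin{para}\label{estimates}
Each $D_\lambda$ is a polynomial of degree $\kappa$ with coefficients $\ll_r(1+|\lambda|)^{r^2}$. The Schur coefficients of a symmetric series are Taylor coefficients of its product with $\prod_{j<l}(t_j-t_l)$. So Lemma \ref{convergence} and Cauchy's estimates show that $\tau_\lambda$ decays exponentially in $|\lambda|$, and that $b_{i,\lambda}C^{-i}$ decays exponentially in $i+|\lambda|$.

It follows that $Q_r$ is a well-defined polynomial of degree $\kappa$, with positive leading coefficient $R_q(1,\dots,1)/\prod_{j\leq l}(j+l)$. It also follows that
\begin{equation}\label{tail}
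\sum_{i,\lambda}b_{i,\lambda}C^{-i}|D_\lambda(n)|\ll_rn^\kappa,
\end{equation}
and that $\tau_\lambda=\sum_ib_{i,\lambda}(-q)^{-i}$ when $q\geq C$.
\end{para}

\begin{rem}
By Weyl's dimension formula, $D_\lambda(n)$ is the value at the identity of Weyl's character formula for $\Sp(2r)$ and the weight $\lambda^\dagger=(g-\lambda'_r,\dots,g-\lambda'_1)$. If $\lambda$ has at most $g$ parts then $\lambda^\dagger$ is dominant, and $D_\lambda(n)$ is a dimension. Expand the numerator of the character formula by linearity in each row. This shows that $Q_r(2g+1)$ is the value at $t=(1,\dots,1)$ of
\[ \sum_{\epsilon\in\{\pm1\}^r}\frac{R_q(t_1^{\epsilon_1},\dots,t_r^{\epsilon_r})}{\prod_jt_j^{\epsilon_jg}\prod_{j\leq l}(1-t_j^{\epsilon_j}t_l^{\epsilon_l})}. \]
This is the form in which the recipe of \cite{CFKRS,AK} produces the main term; compare \cite[Section 12.2]{BDPW}.
\end{rem}

\subsection{The error term}

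\begin{para}\label{inputs}
Choose $\ell\nmid q$, and let $\V_\lambda$ be the summand of $\V^{\otimes|\lambda|}$ corresponding to $V_\lambda$. We need four classical facts.
\begin{enumerate}
\item[(a)] For $\Theta\in\Sp(2g,\C)$ one has
\[ \det(1-\Theta)^r=\sum_{\lambda\subseteq(r^g)}(-1)^{|\lambda|}D_\lambda(n)\operatorname{Tr}(\Theta\mid V_\lambda). \]
This is a specialization of an identity of Jimbo--Miwa \cite{JM}, \cite[Lemma 4]{BuG}. Taking $\Theta=-1$ gives $\sum_{\lambda\subseteq(r^g)}D_\lambda(n)\dim V_\lambda=4^{gr}$.
\item[(b)] For any representation $W$ of $\beta_n$ one has $\dim H_i(\beta_n,W)\leq\binom{n-1}{i}\dim W$. Indeed, the Fox--Neuwirth--Fuks decomposition of $U_n(\C)$ has $\binom{n-1}{i}$ cells of codimension $i$ \cite{Fuk}.
\item[(c)] The groups $H_i(U_n,\V_\lambda)$ over $\overline\Q$ and over $\overline\F_q$ agree, compatibly with Frobenius. Indeed, let $\pi\colon U\to\Spec\Z[1/2\ell]$ be the complement of a relative normal crossing divisor in a smooth proper scheme. Then $R^a\pi_!$ takes lisse sheaves to lisse sheaves \cite[4.7.1]{Kat}. This applies to the finite \'etale cover $\PConf_n\cong\A^1\times\mathbf G_m\times\mathcal M_{0,n+1}$ of $U_n$, which is open in $\mathbf P^1\times\mathbf P^1\times\overline{\mathcal M}_{0,n+1}$.
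\item[(d)] The eigenvalues of $q^{-|\lambda|/2}\mathrm{Frob}_q$ on $H_i(U_n,\V_\lambda)$ have absolute value at most $q^{-i/2}$, by Deligne \cite[3.3.1]{Del}.
\end{enumerate}
\end{para}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $\theta$ for $\theta(n)$. If $\theta<0$ the theorem is trivial, since $|M_r(n)|\leq4^{gr}$ and $Q_r(n)\ll_rn^\kappa$. So assume that $\theta\geq0$.

We also have $\theta<n$. Indeed, the coefficient of $t_1^2$ in \eqref{R} is $-z(1-z)/(1+z)$, so $b_{i,(1,1)}\neq0$ for all $i\geq1$. On the other hand, $H_n(\beta_n,V_{(1,1)})=0$ by (b).

Since $L(\frac12,\chi_d)=\det(1-q^{-1/2}\mathrm{Frob}_q\mid\V_d)$, facts (a) and (c) and the trace formula give
\[ M_r(n)=\sum_{\lambda\subseteq(r^g)}\sum_i(-1)^{i+|\lambda|}D_\lambda(n)\operatorname{Tr}\big(q^{-|\lambda|/2}\mathrm{Frob}_q\mid H_i(U_n,\V_\lambda)\big). \]
By (a), (b) and (d), the terms with $i>\theta$ contribute at most $4^g\cdot4^{gr}q^{-\theta/2}$ in absolute value.

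For $i\leq\theta$, the group $H_i(U_n,\V_\lambda)$ has dimension $b_{i,\lambda}$ and injects into $H_i(\beta_\infty,V^{\otimes|\lambda|})\otimes\Ql$. By Corollary \ref{tate}, the operator $q^{-|\lambda|/2}\mathrm{Frob}_q$ acts on it as $q^{-i}$. Moreover $b_{i,\lambda}=0$ if $\lambda$ has more than $g$ parts, since then $V_\lambda=0$. So the terms with $i\leq\theta$ add up to
\[ Q'=\sum_{i\leq\theta}\sum_\lambda b_{i,\lambda}(-q)^{-i}D_\lambda(n). \]

We claim that $Q_r(n)-Q'\ll_rn^\kappa(C/q)^\theta$. If $q\geq C$, the difference is the corresponding sum over $i>\theta$. There $q^{-i}\leq C^{-i}(C/q)^\theta$, so \eqref{tail} gives the claim. If $q<C$, the same inequality holds for $i\leq\theta$, and \eqref{tail} bounds $Q'$ itself. In that case there are only finitely many possible $q$, so that $Q_r(n)\ll_rn^\kappa\leq n^\kappa(C/q)^\theta$. This proves the claim.

Finally, since $q\geq3$ and $0\leq\theta<2g+1$,
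\[ n^\kappa(C/q)^\theta\leq n^\kappa(C/\sqrt3)^{2g+1}q^{-\theta/2}\ll_rn^\kappa(3\cdot4^r)^gq^{-\theta/2}\ll_r4^{g(r+1)}q^{-\theta/2}. \]
All the constants come from Cauchy's estimates for the explicit product \eqref{R} and from elementary inequalities, so they are effective.
\end{proof}

\begin{thebibliography}{MPPRW}

\bibitem[AK]{AK} J.~C. Andrade and J.~P. Keating, \emph{Conjectures for the integral moments and ratios of $L$-functions over function fields}, J. Number Theory \textbf{142} (2014), 102--148.

\bibitem[Arn]{Arn} V.~I. Arnold, \emph{The cohomology ring of the colored braid group}, Mat. Zametki \textbf{5} (1969), 227--231.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Ber]{Ber} J.~Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. \textbf{14} (2009), 259--296.

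\bibitem[BDPW]{BDPW} J.~Bergstr\"om, A.~Diaconu, D.~Petersen and C.~Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem[BE]{BE} A.~Bj\"orner and T.~Ekedahl, \emph{Subspace arrangements over finite fields: cohomological and enumerative properties}, arXiv:math/9612217.

\bibitem[BG]{BG} R.~B{\o}gvad and I.~Gon\c{c}alves, \emph{Length and decomposition of the cohomology of the complement to a hyperplane arrangement}, arXiv:1703.07662.

\bibitem[BCES]{BCES} A.~Brookner, D.~Corwin, P.~Etingof and S.~V Sam, \emph{On Cohen--Macaulayness of $S_n$-invariant subspace arrangements}, arXiv:1410.5096.

\bibitem[BuG]{BuG} D.~Bump and A.~Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006), 227--274.

\bibitem[CHR]{CHR} A.~R. Calderbank, P.~Hanlon and R.~W. Robinson, \emph{Partitions into even and odd block size and some unusual characters of the symmetric groups}, Proc. London Math. Soc. (3) \textbf{53} (1986), 288--320.

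\bibitem[Che]{Che} W.~Chen, \emph{Homology of braid groups, the Burau representation, and points on superelliptic curves over finite fields}, Israel J. Math. \textbf{220} (2017), 739--762.

\bibitem[CFKRS]{CFKRS} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. (3) \textbf{91} (2005), 33--104.

\bibitem[Del]{Del} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Fuk]{Fuk} D.~B. Fuks, \emph{Cohomology of the braid group mod $2$}, Funkcional. Anal. i Prilo\v{z}en. \textbf{4} (1970), no.~2, 62--73.

\bibitem[Hoa]{Hoa} A.~T.~N. Hoang, \emph{Fox--Neuwirth cells, quantum shuffle algebras, and character sums of the resultant}, arXiv:2308.01410.

\bibitem[JM]{JM} M.~Jimbo and T.~Miwa, \emph{On a duality of branching rules for affine Lie algebras}, Adv. Stud. Pure Math. \textbf{6} (1985), 17--65.

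\bibitem[Kat]{Kat} N.~M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

\bibitem[Kim]{Kim} M.~Kim, \emph{Weights in cohomology groups arising from hyperplane arrangements}, Proc. Amer. Math. Soc. \textbf{120} (1994), 697--703.

\bibitem[KT]{KT} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra \textbf{107} (1987), 466--511.

\bibitem[Leh]{Leh} G.~I. Lehrer, \emph{The $l$-adic cohomology of hyperplane complements}, Bull. London Math. Soc. \textbf{24} (1992), 76--82.

\bibitem[Loo]{Loo} E.~Looijenga, \emph{Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$}, Contemp. Math. \textbf{150} (1993), 205--228.

\bibitem[MPPRW]{MPPRW} J.~Miller, P.~Patzt, D.~Petersen and O.~Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem[RWW]{RWW} O.~Randal-Williams and N.~Wahl, \emph{Homological stability for automorphism groups}, Adv. Math. \textbf{318} (2017), 534--626.

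\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Saw]{Saw} W.~Sawin, \emph{General multiple Dirichlet series from perverse sheaves}, J. Number Theory \textbf{262} (2024).

\bibitem[VW]{VW} R.~Vakil and M.~M. Wood, \emph{Discriminants in the Grothendieck ring}, Duke Math. J. \textbf{164} (2015), 1139--1185.

\end{thebibliography}

\end{document}
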